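\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dl}{\,d\lambda}

\begin{document}

\title{Duality of Wiener--Luxemburg amalgams by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E30, 46A16}
\keywords{Wiener--Luxemburg amalgam spaces, associate spaces, integrable associate spaces, rearrangement-invariant spaces, averaging}

\begin{abstract}
We give a short direct proof of Pe\v{s}a's theorem that the associate space of a Wiener--Luxemburg amalgam $WL(A,B)$ is $WL(A',B')$. The difficult half of the theorem follows from the Hardy--Littlewood inequality once the rearrangement of a test function is replaced on $[0,1]$ by its mean value. The same argument describes the integrable associate space when $A$ and $B$ are arbitrary rearrangement-invariant quasi-Banach function spaces. The constants are explicit, and in the normed case they are optimal.
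\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the associate spaces of Wiener--Luxemburg amalgams. Pe\v{s}a \cite{Pesa} introduced these spaces as a rearrangement-invariant counterpart of the classical Wiener amalgams. The amalgam $WL(A,B)$ measures the non-increasing rearrangement of a function in $A$ on $[0,1]$ and in $B$ on $(1,\infty)$. The central result of the theory is the formula
\[
(WL(A,B))'=WL(A',B')
\]
for rearrangement-invariant Banach function spaces \cite[Theorem~3.5]{Pesa}, together with its extension to quasi-Banach function spaces \cite[Theorem~5.4]{Pesa}. The normability of the amalgams is derived from it.

The difficulty is to recover the $B'$-norm of $f^*\chi_{(1,\infty)}$. The natural test functions live on $(1,\infty)$, but rearranging them moves their largest values to $[0,1]$, where they are measured in $A$. The proof in \cite{Pesa} is therefore indirect. A resonance theorem supplies a function whose pairing with $f^*\chi_{(1,\infty)}$ diverges. This function is shifted, truncated and extended to the left, and the divergence is shown to survive. The result is an inclusion of sets, which the automatic continuity of inclusions between quasi-Banach function spaces \cite{NP} turns into an inequality with an unspecified constant. For that last step one must already know that the amalgam is a quasi-Banach function space, which rests on the boundedness of dilations, and that its associate functional is a Banach function norm \cite{GS}.

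More recently, Kotal\'{\i}k \cite{Kotalik} defined amalgams without rearrangements, proved that his definition agrees with the original one in the invariant case, and described the associate spaces. His tools include the resonance and continuity theorems above, Ryff's theorem, and a renorming that restores the Fatou property. We do not treat his more general setting, and our step-by-step comparison is with \cite{Pesa} only.

Our proof needs none of these tools. We replace $g^*$ on $[0,1]$ by its mean value and call the result $Pg$. This function is still non-increasing, so its amalgam quasinorm can be read off from the definition. The integral of $Pf\cdot g^*$ is symmetric in $f$ and $g$, and this gives the missing estimate in one line. Besides the definitions, we use only the Hardy--Littlewood inequality and its classical converse.

The easy inequality and the test function for the local component are those of \cite{Pesa}, where the function $g^*(1)\chi_{[0,1]}+g^*\chi_{(1,\infty)}$, a relative of $Pg$, also appears. Averaging a monotone function over an interval is a classical device; see \cite[Chapter~2, Proposition~3.7]{BS} and the theory of the level function \cite{Halperin,Sinnamon}. Our contribution is to observe that a single such average replaces the whole indirect argument.

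Section~\ref{S2} fixes the notation and recalls the classical facts. Section~\ref{S3} proves the theorem for Banach function spaces and deduces normability. Section~\ref{S4} treats quasi-Banach function spaces. Appendix~\ref{SA}, on which the proofs do not depend, discusses the constants.

\section{Preliminaries}\label{S2}

As in \cite{Pesa}, we work on $[0,\infty)$ with the Lebesgue measure $\lambda$. Let $M$ be the set of measurable functions, with infinite values allowed and with functions equal a.e.\ identified. We put $0\cdot\infty=0$ and
\[
I=[0,1],\qquad J=(1,\infty).
\]
An integral with no indicated domain is taken over $[0,\infty)$.

\subsection{Non-increasing rearrangement}

For $f\in M$ let
\[
f^*(t)=\inf\{s\ge0;\ \lambda(\{\abs f>s\})\le t\},\qquad t\ge0.
\]
If $\abs f\le\abs g$ then $f^*\le g^*$, and a non-negative non-increasing function equals its rearrangement a.e. The following result is \cite[Chapter~2, Theorems~2.2 and~2.7]{BS}. Its first part is the Hardy--Littlewood inequality.

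\begin{theorem}\label{THL}
For $f,g\in M$ we have $\int\abs{fg}\dl\le\int f^*g^*\dl$. If $f$ and $g$ are finite a.e., then the right-hand side is the supremum of $\int\abs{fh}\dl$ over all $h\in M$ with $h^*=g^*$.
\end{theorem}

\subsection{Banach function norms and quasinorms}

\begin{definition}
We call $\norm\cdot_X\colon M\to[0,\infty]$ a \emph{gauge} if it is absolutely homogeneous, vanishes only at $0$, and satisfies $\norm f_X\le\norm g_X$ whenever $f^*\le g^*$. We write $X$ for the set on which it is finite.

A gauge is a \emph{rearrangement-invariant (r.i.) quasi-Banach function norm} if it satisfies the triangle inequality up to a constant factor, is finite on $\chi_E$ whenever $\lambda(E)<\infty$, and has the Fatou property: $0\le f_n\uparrow f$ implies $\norm{f_n}_X\uparrow\norm f_X$. It is an \emph{r.i.\ Banach function norm} if, in addition, that factor is $1$ and
\begin{equation}\tag{P5}\label{P5}
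\lambda(E)<\infty\quad\Longrightarrow\quad\sup_{\norm f_X\le1}\int_E\abs f\dl<\infty .
\end{equation}
\end{definition}

\begin{definition}
For functionals $\norm\cdot_A,\norm\cdot_B\colon M\to[0,\infty]$, the \emph{Wiener--Luxemburg amalgam} $WL(A,B)$ is the set on which
\[
\norm f_{WL(A,B)}=\norm{f^*\chi_I}_A+\norm{f^*\chi_J}_B
\]
is finite.
\end{definition}

The amalgam of two gauges is clearly a gauge. We shall not need to know that it satisfies any triangle inequality.

\subsection{Associate space}

\begin{definition}
The \emph{associate functional} of a gauge $\norm\cdot_X$ is
\[
\norm f_{X'}=\sup_{\norm g_X\le1}\int\abs{fg}\dl ,
\]
and the \emph{associate space} $X'$ is the set on which it is finite.
\end{definition}

Theorem~\ref{THL} gives the standard formula
\begin{equation}\label{EAS}
\norm f_{X'}=\sup_{\norm g_X\le1}\int f^*g^*\dl .
\end{equation}
For functions with infinite values, apply the theorem to $\min\{\abs f,n\}$ and $\min\{\abs g,n\}$ and let $n\to\infty$.

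The next result is used only in Corollary~\ref{CN} and in the appendix. See \cite[Chapter~1, Theorems~2.2 and~2.7; Chapter~2, Proposition~4.2]{BS}.

\begin{theorem}[Lorentz--Luxemburg]\label{TLL}
If $\norm\cdot_X$ is an r.i.\ Banach function norm, then so is $\norm\cdot_{X'}$, and $\norm\cdot_{X''}=\norm\cdot_X$.
\end{theorem}

\section{Associate spaces of Wiener--Luxemburg amalgams}\label{S3}

\subsection{Averaging}

For $g\in M$ put
\[
Pg=\Big(\int_I g^*\dl\Big)\chi_I+g^*\chi_J .
\]
This function is non-increasing, because $\int_Ig^*\dl\ge g^*(1)$.

\begin{lemma}\label{LP}
For all $f,g\in M$,
\[
\int_J f^*\abs g\dl\le\int f^*\,Pg\dl .
\]
\end{lemma}

\begin{proof}
The function $Pf$ is non-increasing and dominates $f^*\chi_J$. By the Hardy--Littlewood inequality,
\[
\int_J f^*\abs g\dl\le\int Pf\,g^*\dl
=\int_If^*\dl\int_Ig^*\dl+\int_Jf^*g^*\dl=\int f^*\,Pg\dl.\qedhere
\]
\end{proof}

\subsection{The duality theorem}

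\begin{theorem}\label{TB}
Let $\norm\cdot_A$ and $\norm\cdot_B$ be r.i.\ Banach function norms. Then every $f\in M$ satisfies
\begin{equation}\label{EB}
\norm f_{(WL(A,B))'}\le\norm f_{WL(A',B')}\le\big(2+\norm{\chi_I}_A\norm{\chi_I}_{B'}\big)\norm f_{(WL(A,B))'}.
\end{equation}
In particular, $(WL(A,B))'=WL(A',B')$.
\end{theorem}

\begin{proof}
Write $W=WL(A,B)$ and $K=1+\norm{\chi_I}_A\norm{\chi_I}_{B'}$, which is finite by \eqref{P5}. As $g^*\chi_I$ and $Pg$ are non-increasing,
\begin{equation}\label{EW}
\norm{g^*\chi_I}_W=\norm{g^*\chi_I}_A\le\norm g_A,
\qquad
\norm{Pg}_W\le\norm{\chi_I}_A\int_Ig^*\dl+\norm g_B .
\end{equation}
The definition of $W$ and \eqref{EW} give three implications:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} if $\norm g_W\le1$, then $\norm{g^*\chi_I}_A\le1$ and $\norm{g^*\chi_J}_B\le1$;
\item\label{b} if $\norm g_A\le1$, then $\norm{g^*\chi_I}_W\le1$;
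\item\label{c} if $\norm g_B\le1$, then $\norm{Pg}_W\le K$.
\end{enumerate}
We combine \ref{a} with the definition of the associate functional, \ref{b} with the Hardy--Littlewood inequality and \eqref{EAS}, and \ref{c} with Lemma~\ref{LP} and \eqref{EAS}. This yields, respectively,
\begin{align*}
\int f^*g^*\dl&\le\norm{f^*\chi_I}_{A'}+\norm{f^*\chi_J}_{B'}&&\text{if }\norm g_W\le1,\\
\int_If^*\abs g\dl&\le\int f^*g^*\chi_I\dl\le\norm f_{W'}&&\text{if }\norm g_A\le1,\\
\int_Jf^*\abs g\dl&\le\int f^*\,Pg\dl\le K\norm f_{W'}&&\text{if }\norm g_B\le1.
\end{align*}
Take the supremum over $g$ in each line. By \eqref{EAS}, the first line becomes the left inequality in \eqref{EB}. The other two become $\norm{f^*\chi_I}_{A'}\le\norm f_{W'}$ and $\norm{f^*\chi_J}_{B'}\le K\norm f_{W'}$, and their sum is the right inequality.
\end{proof}

Normability follows as in \cite[Corollary~3.6]{Pesa}, now with an explicit constant.

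\begin{corollary}\label{CN}
Let $\norm\cdot_A$ and $\norm\cdot_B$ be r.i.\ Banach function norms. Then $\rho=\norm\cdot_{(WL(A',B'))'}$ is an r.i.\ Banach function norm, and
\[
\rho(f)\le\norm f_{WL(A,B)}\le\big(2+\norm{\chi_I}_{A'}\norm{\chi_I}_B\big)\rho(f),\qquad f\in M.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{TLL}, the inequalities are Theorem~\ref{TB} for the pair $A',B'$. Being a supremum of integrals, $\rho$ is homogeneous, subadditive and has the Fatou property. By \eqref{EAS} it is monotone in $f^*$. The remaining axioms pass to $\rho$ from the equivalent functional $\norm\cdot_{WL(A,B)}$. Indeed, that functional vanishes only at $0$, and for $\lambda(E)<\infty$ it is finite on $\chi_E$ and satisfies
\[
\int_E\abs f\dl\le\max\{1,\lambda(E)\}\int_If^*\dl\le\max\{1,\lambda(E)\}\norm{\chi_I}_{A'}\norm f_{WL(A,B)}.\qedhere
\]
\end{proof}

\section{Integrable associate spaces of Wiener--Luxemburg amalgams}\label{S4}

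A quasi-Banach function space without \eqref{P5} may have a trivial associate space. The following substitute is taken from \cite[Section~4]{Pesa}.

\begin{definition}
Let
\[
N(g)=\norm g_{WL(L^1,L^\infty)}=\int_Ig^*\dl+g^*(1).
\]
For a gauge $\norm\cdot_X$ put $\norm g_{X_i}=\max\{\norm g_X,N(g)\}$. This is again a gauge, and its associate space $X_i'$ is the \emph{integrable associate space} of $X$.
\end{definition}

\begin{theorem}\label{TQ}
Let $\norm\cdot_A$ and $\norm\cdot_B$ be r.i.\ quasi-Banach function norms. Then every $f\in M$ satisfies
\[
\norm f_{(WL(A,B))_i'}\le\norm f_{WL(A_i',B_i')}\le\big(2+\norm{\chi_I}_A\big)\norm f_{(WL(A,B))_i'}.
\]
In particular, $(WL(A,B))_i'=WL(A_i',B_i')$.
\end{theorem}

\begin{proof}
Once \ref{a}--\ref{c} were established, the proof of Theorem~\ref{TB} used only that the three functionals are gauges. So let $W=WL(A,B)$. It suffices to check \ref{a}--\ref{c} for $A_i,B_i,W_i$ in place of $A,B,W$, with $K=1+\norm{\chi_I}_A$. The estimates \eqref{EW} remain valid, and
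\[
N(g^*\chi_I)\le N(g),\qquad N(g^*\chi_J)\le N(g),\qquad N(Pg)=N(g).
\]
The first two relations, with the definition of $W$ and \eqref{EW}, give \ref{a} and \ref{b}. If $\norm g_{B_i}\le1$, then $\norm g_B\le1$ and $\int_Ig^*\dl\le N(g)\le1$. Hence $\norm{Pg}_W\le K$ by \eqref{EW}, while $N(Pg)\le1\le K$. This is \ref{c}.
\end{proof}

\begin{corollary}\label{CQ}
Let $\norm\cdot_A$ and $\norm\cdot_B$ be r.i.\ quasi-Banach function norms, and let $\norm\cdot_A$ satisfy \eqref{P5}. Then $(WL(A,B))'=WL(A',B_i')$ with equivalent functionals.
\end{corollary}

\begin{proof}
We have $N(g)\le2\int_Ig^*\dl\le2\norm{\chi_I}_{A'}\norm{g^*\chi_I}_A$, and $\norm{\chi_I}_{A'}<\infty$ by \eqref{P5}. Thus the gauges of $A_i$ and $(WL(A,B))_i$ are equivalent to those of $A$ and $WL(A,B)$, respectively. The same then holds for their associate functionals, and Theorem~\ref{TQ} applies.
\end{proof}

\appendix
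\section{Some remarks on the constants}\label{SA}

The left inequality in \eqref{EB} is an equality whenever $f^*$ vanishes on $J$, since then $\norm f_{WL(A',B')}=\norm{f^*\chi_I}_{A'}\le\norm f_{(WL(A,B))'}$. The constant on the right is also optimal, in the following sense.

\begin{proposition}
Let $\theta>0$ and $C<2+\theta$. There are r.i.\ Banach function norms $\norm\cdot_A$, $\norm\cdot_B$ with $\norm{\chi_I}_A\norm{\chi_I}_{B'}=\theta$ and a function $f$ such that $\norm f_{WL(A',B')}>C\norm f_{(WL(A,B))'}$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$ and $\norm\cdot_A=\theta\norm\cdot_{L^1}$. By Theorem~\ref{TLL} we may choose $B$ so that
\[
\norm\cdot_{B'}=(1-\delta)\norm\cdot_{L^\infty}+\delta\norm\cdot_{L^1}.
\]
Then $\norm{\chi_I}_A\norm{\chi_I}_{B'}=\theta$. Put
\[
f=\theta\chi_{[0,1+\delta)}+u,\qquad u=\theta\delta\,\chi_{[1+\delta,\,1+\delta+L)},\qquad L=\frac1{\theta\delta^2}.
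\]
The function $f$ is non-increasing and $\delta\norm u_{L^1}=1$. Therefore $\norm{f\chi_I}_{A'}=1$, $\norm{f\chi_J}_{B'}\ge(1-\delta)\theta+1$ and $\norm u_{B'}\le1+\theta\delta$. For $g\in WL(A,B)$,
\[
\int fg^*\dl\le(1+\delta)\,\theta\int_Ig^*\dl+\norm u_{B'}\norm{g^*\chi_J}_B\le(1+\delta+\theta\delta)\norm g_{WL(A,B)}.
\]
By \eqref{EAS},
\[
\frac{\norm f_{WL(A',B')}}{\norm f_{(WL(A,B))'}}\ge\frac{2+(1-\delta)\theta}{1+\delta+\theta\delta},
\]
and the right-hand side tends to $2+\theta$ as $\delta\to0$.
\end{proof}

\begin{remark}
In \cite[Corollary~5.5]{Pesa}, Corollary~\ref{CQ} is stated with the inequality $\norm f_{(WL(A,B))'}\le\norm f_{WL(A',B_i')}$. In general this inequality needs a constant. Take $\norm\cdot_A=\norm\cdot_B=\frac14\norm\cdot_{L^\infty}$ and $f=\chi_{[0,4)}$. Then $\norm f_{WL(A,B)}=\frac12$, so testing against $f$ itself gives $\norm f_{(WL(A,B))'}\ge8$. On the other hand, $\norm{f\chi_I}_{A'}=4$, and $\norm{f\chi_J}_{B_i'}\le3$ because $\int_0^3g^*\dl\le3N(g)$. The identification of the spaces is unaffected.
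\end{remark}

\end{document}
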